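# On Hyperdoctrines and Branching Categories: A Fox Theorem for Logics with Binders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox's theorem turns an algebraic theory into a calculus of string diagrams. We prove the corresponding theorem for every logic given by variable-binding connectives and equational axiom schemes. Each such logic has a sound, complete and fully expressive presentation as an ordinary symmetric monoidal theory, with one composition, one tensor and no boxes. The presentation is finite whenever the logic is. This covers intuitionistic and classical first-order logic, as well as Peano arithmetic and ZF. We relate Lawvere's hyperdoctrines to the resulting algebraic structures by an adjunction, which becomes an equivalence for higher-order logic.

## 1 Introduction

Lawvere's hyperdoctrines [16] describe logic by universal properties. Terms form a cartesian category, the formulas in each context form a Heyting algebra, and the quantifiers are the two adjoints of weakening. Adding a comprehension axiom gives triposes, which describe higher-order logic and generate toposes [18].

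For terms alone there is also an algebraic description. By Fox's theorem [11], a symmetric monoidal category is cartesian when it has copying and discarding and all arrows preserve them. Preservation passes from generators to composites. A finite algebraic theory thus becomes a finite set of equations between string diagrams, whose wires are the variables [7]. Bonchi, Santamaria, Seeber and Sobociński [6] asked which Fox theorems hold for logic. They gave one for the regular fragment, using the cartesian bicategories of Carboni and Walters [8], and left open the algebraic counterpart of Lawvere's hyperdoctrines.

The closest answer so far is the calculus of neo-Peircean relations [4], which is related to Boolean hyperdoctrines by an adjunction [5]. It is inherently classical. It also leaves the setting of Fox's theorem, since it has two compositions, two tensors, and axioms that quantify over arbitrary diagrams. Other accounts use operations on whole subexpressions: negation boxes [13], nested flowers [9], or the operations of division and power allegories [12]. In the finitely based algebraisations of Tarski's tradition [22], variables range over relations rather than individuals.

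Our goal is a Fox theorem, in the original sense, for all logics given by binding connectives and equational schemes. The first obstacle is the interchange law: if ∃ and ∀ are both arrows that create a wire, it forces them to commute (Proposition 7). We therefore thread one extra wire through the connectives to fix their order. The second obstacle is the tree shape of formulas, which seems to call for boxes around subformulas. We remove it by letting a wire carry either a value or nothing. A connective activates one group of its output wires, and a subdiagram that receives nothing is idle. Three laws govern this behaviour and, like Fox's laws, they propagate from generators to all diagrams. We call the resulting structures *branching categories* and show that they are exactly the categories of predicate transformers (Theorem 14).

The main result (Theorem 19) gives each logic a monoidal theory, with one generator for each connective and one equation for each scheme, on top of a structural part. Its diagrams denote exactly the definable predicate transformers, and it proves exactly the valid equations between them. In particular, intuitionistic first-order logic with equality is presented by finitely many equations between fixed diagrams.

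We then show that hyperdoctrines form a coreflective subcategory of an equational class of branching categories (Theorem 24). For first-order logic this is not an equivalence, because of generalised quantifiers. For triposes it is one (Theorem 27).

Several ingredients are borrowed. Our logics are Staton's parameterised algebraic theories, which he applied to the fragment with ∨, ∃ and = [23]; see also [24]. Turning operations into arrows is the passage to generic effects of Plotkin and Power [19], and quantifiers appear as commands in the refinement calculus [2]. The extra wire is Jeffrey's runtime [15], studied by Román and Sobociński [21]. Guarding instructions in place of branching is known to compiler writers as if-conversion [1]. Two of our laws resemble the control equations of [14], where control is an operation on whole circuits. The new step is that finitely many equations on guarded generators give complete reasoning by cases for arbitrary non-commuting connectives.

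**Notation.** We write $f;g$ for composition in diagrammatic order and juxtaposition for concatenation of lists. Reindexing is written as substitution, and weakening is left implicit.

## 2 Logics and Doctrines

Fix a many-sorted algebraic theory $(\Sigma,E)$ and let $\mathbb C$ be its Lawvere theory. Its objects are lists of sorts, called *contexts*, and $1$ is the empty context. Every small cartesian category is equivalent to one of this form. Sorts are not assumed to be inhabited. By a *presheaf* we mean a functor $P\colon\mathbb C^{op}\to\mathsf{Set}$ with $P(1)\neq\emptyset$, so that every $P(\Gamma)$ is nonempty.

**Definition 1.** An *operation* of arity $(X;Y_1,\dots,Y_n)$ on $P$, where $X$ and the $Y_i$ are contexts, is a family of functions
$$P(\Delta Y_1)\times\dots\times P(\Delta Y_n)\to P(\Delta X)$$
natural in the context $\Delta$ of *parameters*.

A nullary operation ($n=0$) is just an element of $P(X)$.

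**Definition 2** (cf. [23]). Take a set of *connectives*, each with an arity, and metavariables $K_1:Z_1,\dots,K_m:Z_m$, where the $Z_j$ are contexts. The *schemes* in context $\Gamma$ are:

- $K_j(t)$, for $t\colon\Gamma\to Z_j$;
- $\omega(t;y_1.\varphi_1,\dots,y_n.\varphi_n)$, for $\omega$ of arity $(X;Y_1,\dots,Y_n)$, $t\colon\Gamma\to X$, and schemes $\varphi_i$ in context $\Gamma Y_i$.

A *logic* $L$ is a set of connectives and a set of equations between schemes. An *$L$-doctrine* is a presheaf $P$ with an operation $\omega^P$ for each connective, such that $\varphi^P=\psi^P$ for each axiom $\varphi=\psi$. Morphisms are natural transformations that preserve the connectives. They form a category $\mathsf{Doc}(L)$.

Here $\varphi^P$ is the evident operation of arity $(\Gamma;Z_1,\dots,Z_m)$: in the second clause one applies $\omega^P$ with parameters $\Delta\Gamma$ and then substitutes $t$. By the usual induction, the operations denoted by schemes are closed under substitution for metavariables and under adding parameters to them.

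**Example 3.** The logic $\mathsf{IL}$ has connectives $\top,\bot$ of arity $(1;)$ and $\wedge,\vee,\Rightarrow$ of arity $(1;1,1)$. For each sort $X$ it has $\exists,\forall$ of arity $(1;X)$ and $\doteq$ of arity $(XX;)$. Write $\varphi\le\psi$ for $\varphi\wedge\psi=\varphi$. The axioms are the equations of Heyting algebras and
$$\begin{array}{lll}
K(x)\le\exists y.K(y), & \exists y.H\le H, & \exists y.(K(y)\wedge K'(y))\le\exists y.K(y),\\
\forall y.K(y)\le K(x), & H\le\forall y.H, & \forall y.(K(y)\wedge K'(y))\le\forall y.K(y),\\
\top\le x\doteq x, & x\doteq y\wedge K(x)\le K(y). &
\end{array}$$
The first two rows make the quantifiers adjoint to weakening, and naturality in the parameters is the Beck–Chevalley condition. So the $\mathsf{IL}$-doctrines are the first-order *hyperdoctrines* with equality over $\mathbb C$.

**Example 4.** Predicate symbols are nullary connectives. Classical logic adds the axiom $H\vee(H\Rightarrow\bot)=\top$. Induction, separation and replacement are each one axiom with one metavariable. Thus Heyting arithmetic, Peano arithmetic and ZF are logics with finitely many connectives and axioms.

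**Example 5.** Choose a context $\Pi Y$ for each context $Y$. The logic $\mathsf{HOL}$ extends $\mathsf{IL}$ with nullary connectives $\in$ of arity $(Y\,\Pi Y;)$ and the axioms
$$\exists s.\forall y.\,(y\in s\Leftrightarrow K(y))=\top. \tag{CA}$$
We call its doctrines *triposes*. By [18], a hyperdoctrine carries such a structure, for some $\Pi$, exactly when its category of partial equivalence relations is a topos.

**Example 6.** Let $\mathbb C$ have one sort $X$ and no function symbols. As in [10], substitution can be made a connective, written $K(x)[x{:=}H]$ and of arity $(1;X,1)$. Add $\mathrm{var}$, $\mathrm{app}$ and $\mathrm{lam}$, of arities $(X;)$, $(1;1,1)$ and $(1;X)$. Take as axioms $\beta$, $\eta$, $\mathrm{var}(x)[x{:=}H]=H$, $H'[x{:=}H]=H'$, and the commutation of substitution with $\mathrm{app}$ and $\mathrm{lam}$. In any doctrine the connective computes syntactic substitution on λ-terms, and λ-terms modulo βη form a doctrine. So two λ-terms agree in all doctrines exactly when they are βη-equal.

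## 3 Cartesian Bicategories and Interchange

A hyperdoctrine $P$ has a cartesian bicategory $\mathcal A_P$, whose arrows $X\to Y$ are the *relations* $r\in P(XY)$ [6, §6]. Operations of arity $(X;Y)$ can also be seen as arrows $X\to Y$. They compose as functions, and they are whiskered by treating extra variables as parameters. Relations embed among them, with $r$ acting as $K\mapsto\exists y.\,r(x,y)\wedge K(y)$. The next result shows that one cannot go further while keeping the interchange law.

**Proposition 7.** *Let $P$ be a hyperdoctrine.*

1. *An operation of arity $(X;Y)$ that satisfies interchange with every relation is a relation.*
2. *Suppose $\mathcal A_P$ is a monoidal subcategory of a monoidal category with an arrow $q\colon1\to X$ such that $(\mathrm{id}_\Gamma\otimes q);\alpha=\forall x.\alpha$ for all $\alpha\in P(\Gamma X)$. Then $\exists y\forall x.\,y\doteq x$ holds in $P$.*

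*Proof.* (1) View $K\in P(\Delta Y)$ as a relation $\Delta\to Y$. Apply both sides of the interchange law for $K$ and the operation $\theta$ to the equality predicate $\delta\in P(YY)$. This gives $\theta(K)(z,x)=\exists y.\,K(z,y)\wedge\theta(\delta)(y,x)$.

(2) Let $e\colon 1\to X$ be the top relation. The two ways of sequentialising $(e\otimes q);\delta$ give $\exists y\forall x.\,y\doteq x$ and $\forall x\exists y.\,y\doteq x$. The latter is $\top$. ∎

## 4 Branching Categories

We begin with the wires. Add to the sorts a *token* sort $\bullet$, which carries no data. A *bus* is a list of sorts, possibly including $\bullet$, and $I$ is the empty bus. A *case* of a bus $V$ is a set $S$ of its positions, which we call *present*. We write $V_S$ for the context of non-token sorts at these positions. The *full* case contains all positions.

**Definition 8.** The category $\mathbb C^?$ has buses as objects. An arrow $u\colon V\to W$ assigns to each case $S$ of $V$ a case $uS$ of $W$ and an arrow $u_S\colon V_S\to W_{uS}$ of $\mathbb C$, with $u\emptyset=\emptyset$.

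Concatenation makes $\mathbb C^?$ cartesian. It has the following arrows, for wires of all sorts:

- the absent value $0$;
- the conditional $c\,?\,x:y$, which is $x$ if $c$ is present and $y$ otherwise;
- the token $|x|$, which is present when $x$ is;
- for each function symbol $f$, the arrow $\tilde f(b,x_1,\dots,x_k)$, which is $f(x_1,\dots,x_k)$ if the token $b$ and all $x_i$ are present, and absent otherwise.

**Lemma 9.** *$\mathbb C^?$ is the Lawvere theory of an algebraic theory on these operations, which is finite if $(\Sigma,E)$ is.*

The equations and the proof are in Appendix A. Conditionals act on tuples componentwise, and we abbreviate
$$c\cdot x=(c\,?\,x:0),\qquad \bar c\cdot x=(c\,?\,0:x).$$
The tokens $\mathrm{all}(x)$ and $\mathrm{any}(x)$ are present when all, respectively some, components of $x$ are; the first is used only for nonempty tuples. An arrow $t\colon\Gamma\to\Gamma'$ of $\mathbb C$ gives $t^?\colon\bullet\Gamma\to\bullet\Gamma'$, which sends the full case to the full case by $t$ and all other cases to $\emptyset$.

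A *Freyd category* over $\mathbb C^?$ [17] is a category $\mathbb B$ with an identity-on-objects functor $\mathbb C^?\to\mathbb B$, whose values are called *pure*, and with functors $U\otimes-$ extending those of $\mathbb C^?$. These must satisfy $I\otimes f=f$, $U\otimes(U'\otimes f)=UU'\otimes f$, and
$$(u\otimes V);(U'\otimes f)=(U\otimes f);(u\otimes W)$$
for pure $u\colon U\to U'$ and arbitrary $f\colon V\to W$. Whiskering on the right is defined through the symmetry. Morphisms are functors under $\mathbb C^?$ that preserve whiskering. A set $G$ *generates* $\mathbb B$ if every arrow is a composite of pure arrows and arrows $U\otimes g$ with $g\in G$.

We write arrows as programs. If $t$ is a pure term in input variables of type $V$, then
$$[\,y\leftarrow f(t);\ p\,]\quad\text{denotes}\quad\langle\mathrm{id},t\rangle;(V\otimes f);p.$$
Pure terms can be substituted, nested programs flattened, and equations applied inside programs [17]. In general, calls cannot be reordered or deleted.

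**Definition 10.** A *branching category* is a Freyd category over $\mathbb C^?$ in which all arrows $f,g$ satisfy the following laws, where $c$ is a token variable.
$$f(0)=0 \tag{B1}$$
$$f(c\,?\,x:x')=[\,y\leftarrow f(c\cdot x);\ y'\leftarrow f(\bar c\cdot x');\ c\,?\,y:y'\,] \tag{B2}$$
$$[\,y\leftarrow f(c\cdot x);\ y'\leftarrow g(\bar c\cdot x');\ (y,y')\,]=[\,y'\leftarrow g(\bar c\cdot x');\ y\leftarrow f(c\cdot x);\ (y,y')\,] \tag{B3}$$

So every arrow preserves $0$ and the conditional, and interchange holds on exclusive inputs. Putting $x'=0$ or $x=0$ in (B2) and using (B1) gives
$$f(c\cdot x)=[\,y\leftarrow f(c\cdot x);\ c\cdot y\,],\qquad f(\bar c\cdot x)=[\,y\leftarrow f(\bar c\cdot x);\ \bar c\cdot y\,]. \tag{B4}$$

**Example 11.** For a presheaf $P$, put $P[\Delta;V]=\prod_S P(\Delta V_S)$, the product over all cases of $V$. A *transformer* $F\colon V\to W$ is a family of functions $P[\Delta;W]\to P[\Delta;V]$, natural in $\Delta$, with $F(K)_\emptyset=K_\emptyset$.

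Transformers form a Freyd category $\mathsf{Tr}(P)$. A pure arrow acts by $u(K)_S=K_{uS}[u_S]$. The transformer $U\otimes F$ acts as $F$ on each factor of $P[\Delta;UW]=\prod_{S}P[\Delta U_S;W]$. Interchange with pure arrows is naturality in $\Delta$. Unfolding the definitions gives
$$[\,y\leftarrow F(t);\ p\,](K)_S=F\big((p(K)_{S,T})_T\big)_{tS}\,[t_S], \tag{1}$$
where $F$ is applied with parameters $\Delta V_S$. If $tS=\emptyset$, this is $p(K)_{S,\emptyset}$: a call with an absent argument is skipped and returns $0$.

This proves (B1). In each input case of (B2) and (B3) one of the two guarded calls is skipped, and the two sides then coincide. Hence $\mathsf{Tr}(P)$ is a branching category.

**Lemma 12.** *If $G$ generates a Freyd category $\mathbb B$ and (B1)–(B3) hold for $f,g\in G$, then $\mathbb B$ is a branching category.*

*Proof.* Call pure arrows and whiskered generators *elementary*. Pure arrows satisfy (B1) and (B2) by inspection of cases, and they interchange with every arrow. Whiskered generators inherit the laws because guards act componentwise. So (B1)–(B4) hold for elementary arrows.

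Let $f=f_1;\dots;f_k$ and $g=g_1;\dots;g_l$ be composites of elementary arrows. Law (B1) is clear. By (B4), the call $f(c\cdot x)$ equals the sequence of calls
$$y_i\leftarrow f_i(c\cdot y_{i-1})\qquad(1\le i\le k,\quad y_0=x).$$
Likewise $g(\bar c\cdot x')$ equals a sequence of calls $y'_j\leftarrow g_j(\bar c\cdot y'_{j-1})$. Each call of the first sequence commutes with each call of the second, by (B3) for elementary arrows. This proves (B3).

For (B2), apply the law to $f_1,\dots,f_k$ in turn. This rewrites $f(c\,?\,x:x')$ as an interleaving of the sequences for $f(c\cdot x)$ and $f(\bar c\cdot x')$, followed by $c\,?\,y_k:y'_k$. The same commutations separate the two sequences. ∎

## 5 From Branching Categories to Doctrines

An *action* of a Freyd category $\mathbb B$ on a presheaf $P$ is a morphism $\mathbb B\to\mathsf{Tr}(P)$. We now construct enough actions to separate the arrows of any branching category $\mathbb B$. For a bus $Z$, let
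$$P_Z(\Gamma)=\{h\in\mathbb B(\bullet\Gamma,Z)\mid \mathrm{id}_\Gamma^?;h=h\}.$$
This is a presheaf, with reindexing $h\mapsto t^?;h$. It is nonempty because it contains $0$.

For a nonempty case $S$ of $V$, let $\iota_S\colon\bullet V_S\to V$ send the full case to $S$, and let $\pi_S\colon V\to\bullet V_S$ send $S$ to the full case. Both act as the identity on the data and send all other cases to $\emptyset$.

**Lemma 13.** *The map $k\mapsto(\iota_S;k)_S$ is a bijection $\mathbb B(V,Z)\to\prod_{S\neq\emptyset}P_Z(V_S)$.*

*Proof.* List the nonempty cases as $S_1,\dots,S_r$. Let $c_i$ be the token that is present when the input $x$ is in case $S_i$. Send a family $(h_S)$ to
$$[\,z_1\leftarrow h_{S_1}(\pi_{S_1}x);\ \dots;\ z_r\leftarrow h_{S_r}(\pi_{S_r}x);\ c_1\,?\,z_1:(\cdots(c_r\,?\,z_r:0))\,]. \tag{2}$$
Substitute $\iota_Sw$ for $x$ and put $a=\mathrm{all}(w)$. By (B1) all calls but one disappear. What remains is $[z\leftarrow h_S(a\cdot w);\ a\cdot z]$, which is $h_S$ by (B4).

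Conversely, $x=c_1\,?\,x:(\cdots(c_r\,?\,x:0))$, the $c_i$ are mutually exclusive, and $c_i\cdot x=\iota_{S_i}\pi_{S_i}x$. So $r$ applications of (B2) and one of (B1) rewrite any $k$ as (2) with $h_S=\iota_S;k$. ∎

**Theorem 14.** *Let $G$ generate a Freyd category $\mathbb B$ over $\mathbb C^?$. The following are equivalent.*

1. *The arrows in $G$ satisfy (B1)–(B3).*
2. *$\mathbb B$ is a branching category.*
3. *The actions of $\mathbb B$ are jointly faithful.*

*Proof.* Lemma 12 gives (1)⇒(2), and Example 11 gives (3)⇒(1).

Assume (2). Let $w$ range over $\bullet\Delta$ and put $a=\mathrm{all}(w)$. Lemma 13 identifies $P_Z[\Delta;V]$ with the set of arrows $k\colon\bullet\Delta V\to Z$ such that $k(w,x)=k(a\cdot w,a\cdot x)$. For $f\colon V\to W$ and $k\in P_Z[\Delta;W]$, define
$$\rho_Z(f)(k)=[\,y\leftarrow f(a\cdot x);\ k(w,y)\,].$$
Appendix B verifies that $\rho_Z$ is an action.

Now take $Z=W$, $\Delta=1$ and $k(b,y)=b\cdot y$. By (B4), $\rho_W(f)(k)=f(b\cdot x)$. Substituting $\mathrm{any}(x)$ for $b$ recovers $f$. So $\rho_W(f)$ determines $f$. ∎

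## 6 From Logics to Branching Categories

Write $\langle Y_1,\dots,Y_n\rangle$ for the bus $\bullet Y_1\cdots\bullet Y_n$. Its *proper* cases are $T_1,\dots,T_n$, where $T_i$ consists of exactly the positions of the block $\bullet Y_i$. An operation $\theta$ of arity $(X;Y_1,\dots,Y_n)$ determines a transformer $\hat\theta\colon\bullet X\to\langle Y_1,\dots,Y_n\rangle$ by
$$\hat\theta(K)_{\mathrm{full}}=\theta(K_{T_1},\dots,K_{T_n}),\qquad \hat\theta(K)_S=K_\emptyset\ \text{ for all other }S.$$
The map $\theta\mapsto\hat\theta$ is injective, as all $P(\Gamma)$ are nonempty. Let $\mathrm{ok}(y)$ be the token that is present when $y$ is in a proper case.

**Lemma 15.** *A transformer $F\colon\bullet X\to\langle Y_1,\dots,Y_n\rangle$ has the form $\hat\theta$ if and only if, with $a=\mathrm{all}(w)$,*
$$[\,y\leftarrow F(w);\ (a,y)\,]=[\,y\leftarrow F(a\cdot w);\ \mathrm{ok}(y)\cdot(a,y)\,]. \tag{W}$$

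*Proof.* Both sides act on pairs $(K,K')$, where $K$ is used when the first output is present and $K'$ when it is absent. We evaluate them by (1).

At a case $S$ that is not full, (W) says that $F(K')_S=K'_\emptyset$. At the full case it says that $F(K)_{\mathrm{full}}$ is unchanged when all components of $K$ at improper cases are replaced by $K'_\emptyset$. This holds for all $K,K'$ exactly when $F(K)_{\mathrm{full}}$ depends only on $K_{T_1},\dots,K_{T_n}$. That dependence defines $\theta$, which is natural because $F$ is. ∎

For $w\colon\bullet\Gamma$ and $v\colon\bullet Y$, let $w*v\colon\bullet\Gamma Y$ join their data if both are full, and be $0$ otherwise. Given $g\colon\bullet X\to\langle Y_1,\dots,Y_n\rangle$, $t\colon\Gamma\to X$ and $f_i\colon\bullet\Gamma Y_i\to Z$, define $g(t;f_1,\dots,f_n)\colon\bullet\Gamma\to Z$ as
$$\begin{aligned}[\,&(v_1,\dots,v_n)\leftarrow g(t^?w);\ z_1\leftarrow f_1(w*v_1);\ \dots;\ z_n\leftarrow f_n(w*v_n);\\ &\mathrm{all}(v_1)\,?\,z_1:(\cdots(\mathrm{all}(v_n)\,?\,z_n:0))\,].\end{aligned} \tag{3}$$

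**Lemma 16.** *In $\mathsf{Tr}(P)$, let $g=\hat\theta$ and $f_i=\hat\theta_i$, with $\theta_i$ of arity $(\Gamma Y_i;Z_1,\dots,Z_m)$. Then (3) is the transformer of the composite operation $\theta(t;\theta_1,\dots,\theta_n)$.*

*Proof.* If $w$ is not full, all calls are skipped and the result is $0$. If $w$ is full, the first call consults the rest of the program only at the proper cases. At $T_i$, the call to $f_i$ has a full argument, the other calls are skipped, and $z_i$ is returned. So the $i$-th argument of $\theta$ is the value of $\theta_i$. ∎

Suppose that each connective $\omega$ is assigned an arrow $g_\omega$ of the corresponding type. A scheme $\varphi$ in context $\Gamma$ then translates to an arrow $\ulcorner\varphi\urcorner\colon\bullet\Gamma\to\langle Z_1,\dots,Z_m\rangle$. The arrow $\ulcorner K_j(t)\urcorner$ outputs $t^?w$ in block $j$ and $0$ elsewhere, and
$$\ulcorner\omega(t;y_1.\varphi_1,\dots,y_n.\varphi_n)\urcorner=g_\omega(t;\ulcorner\varphi_1\urcorner,\dots,\ulcorner\varphi_n\urcorner).$$

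**Definition 17.** The symmetric monoidal theory $\mathsf{SMT}(L)$ has as colours the sorts, $\bullet$, and a *runtime* colour $\mathsf R$. Its generators are copying and discarding for each colour other than $\mathsf R$, the operations of Lemma 9, and one generator
$$g_\omega\colon\ \mathsf R\,{\bullet}X\to\mathsf R\,\langle Y_1,\dots,Y_n\rangle$$
for each connective. A program is read as a string diagram by threading $\mathsf R$ through its calls in order. The equations are:

1. the equations of Lemma 9 and Fox's equations, which say that copying and discarding form cocommutative comonoids preserved by the operations of Lemma 9;
2. (B1), (B2), (B3) and (W) for the generators $g_\omega$;
3. $\ulcorner\varphi\urcorner=\ulcorner\psi\urcorner$ for each axiom $\varphi=\psi$ of $L$.

We write $\mathsf D_L(V,W)$ for the set of diagrams $\mathsf RV\to\mathsf RW$ modulo these equations.

Each equation relates two fixed diagrams. The metavariables of an axiom have become output wires.

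**Lemma 18.** *$\mathsf D_L$ is the Freyd category over $\mathbb C^?$ presented by the $g_\omega$ and the equations in items 2 and 3.*

This is a version of the runtime theorem of [15, 21]. Appendix C gives a direct proof.

**Theorem 19.** *Let $L$ be a logic.*

1. *(Models.) The $L$-doctrine structures on a presheaf $P$ correspond bijectively to the actions $d\mapsto d^P$ of $\mathsf D_L$ on $P$. Moreover $\ulcorner\varphi\urcorner^P=\widehat{\varphi^P}$.*
2. *(Completeness.) Two diagrams $d,d'\colon V\to W$ are equal in $\mathsf D_L$ if and only if $d^P=d'^P$ for every $L$-doctrine $P$.*
3. *(Expressiveness.) For each $d\colon V\to W$ there are schemes $\varphi_S$ in context $V_S$ over metavariables $(K_T:W_T)_T$, one for each nonempty case $S$, such that $d^P(K)_S=\varphi_S^P(K)$ in every $L$-doctrine. Every such family of schemes arises from a diagram.*
4. *(Finiteness.) If $(\Sigma,E)$ and $L$ are finite, so is $\mathsf{SMT}(L)$. Conversely, if $L$ has finitely many connectives and $\mathsf D_L$ is finitely presented over $\mathbb C^?$, then $L$ is finitely axiomatisable.*

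*Proof.* (1) By Lemma 18, an action is a choice of transformers for the $g_\omega$ that satisfies the equations. Laws (B1)–(B3) always hold in $\mathsf{Tr}(P)$. By Lemma 15, (W) says that $g_\omega$ acts as $\widehat{\omega^P}$ for a unique operation $\omega^P$. Lemma 16 and induction then give $\ulcorner\varphi\urcorner^P=\widehat{\varphi^P}$. So the remaining equations say that $P$ satisfies the axioms.

(2) By Theorem 14 the actions of $\mathsf D_L$ are jointly faithful. By (1) they are the $L$-doctrines.

(3) Pure arrows and generators act by schemes, and this property is preserved by composition and whiskering. Conversely, take a family $(\varphi_S)$. Let $\mathrm{dec}\colon\langle(W_T)_T\rangle\to W$ be the pure arrow that sends the proper case of block $T$ to the case $T$, keeping the data, and all other cases to $\emptyset$. Lemma 13 gives a diagram $d$ with $\iota_S;d=\mathrm{id}^?;\ulcorner\varphi_S\urcorner;\mathrm{dec}$ for all nonempty $S$. Evaluating at the full case gives $d^P(K)_S=\varphi_S^P(K)$.

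(4) The first claim follows from Definition 17 and Lemma 9. For the second, recall that any presentation of a finitely presented algebraic structure on finitely many generators has a finite subpresentation. So $\mathsf D_L=\mathsf D_{L'}$ for a logic $L'$ that retains only finitely many axioms of $L$. By (1), $L$ and $L'$ have the same doctrines. ∎

**Corollary 20.** *Each of the following has a finite symmetric monoidal theory in which $\ulcorner\varphi\urcorner=\ulcorner\psi\urcorner$ if and only if the formulas $\varphi$ and $\psi$ are provably equivalent in their context: intuitionistic and classical first-order logic with equality over a finite signature, Heyting arithmetic, Peano arithmetic, and ZF. The same holds for βη-equality of untyped λ-terms.*

*Proof.* Formulas are schemes without metavariables. Provable equivalences hold in all doctrines of the logics in Examples 3 and 4, by soundness of hyperdoctrine semantics. Conversely, the Lindenbaum–Tarski hyperdoctrine is such a doctrine. Now apply Theorem 19. For λ-terms use Example 6. ∎

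Neither Peano arithmetic nor ZF is axiomatisable by finitely many sentences, if consistent. Their diagrammatic presentations are nevertheless finite, and use no additional predicate symbols.

**Example 21.** By (1) and Theorem 19, the translation of $\forall x.(A(x)\Rightarrow\exists y.B(x,y))$ equals
$$[\,v\leftarrow g_\forall(b);\ (l,r)\leftarrow g_\Rightarrow(\mathrm{all}(v));\ g_A(l\cdot v);\ v'\leftarrow g_\exists(r);\ g_B(v*v')\,].$$
Five logical generators lie along the runtime. The wires $v$ and $v'$ carry $x$ and $y$. The tokens $l$ and $r$ mark the two sides of the implication.

Conversely, every branching category comes from a logic.

**Proposition 22.** *Every branching category $\mathbb B$ is isomorphic to some $\mathsf D_L$.*

*Proof.* Take a connective $f_S$ of arity $(V_S;(W_T)_T)$ for each $f\colon V\to W$ in $\mathbb B$ and each nonempty case $S$. The conditions for $f\mapsto(f_S)_S$ to be an action are equations between schemes. With these as axioms, the $L$-doctrines are the actions of $\mathbb B$. Both $\mathbb B$ and $\mathsf D_L$ act jointly faithfully on them, so it suffices to show that they give the same families of transformers.

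By Theorem 19(3), each arrow of $\mathbb B$ acts like a diagram. Conversely, $g_{f_S}$ acts like the arrow $[y\leftarrow f(\iota_Sw);\ \mathrm{enc}(\mathrm{all}(w),y)]$ of $\mathbb B$. Here the pure term $\mathrm{enc}(a,y)$ is $0$ if $a$ is absent, and otherwise places the data of $y$ in the block indexed by its case. ∎

## 7 An Adjunction

From now on, $L$ is any extension of $\mathsf{IL}$ by nullary connectives and axioms. This includes the logics of hyperdoctrines, Boolean hyperdoctrines and triposes.

A transformer $F$ of a hyperdoctrine is *extensional* if
$$\alpha\wedge F(K)=\alpha\wedge F(\alpha\wedge K)$$
for all $\alpha\in P(\Delta)$ and $K\in P[\Delta;W]$, with meets taken componentwise. This is a form of Peirce's rule of iteration [20]. Pure arrows and the connectives of $L$ are extensional, and extensionality is preserved by composition and whiskering.

Extensionality of $f$ is expressed by one equation:
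$$\begin{aligned}&[\,(l,r)\leftarrow g_\wedge(b);\ y\leftarrow f(r\cdot x);\ (l,r,y)\,]\\ ={}&[\,(l,r)\leftarrow g_\wedge(b);\ y\leftarrow f(r\cdot x);\ (l',r')\leftarrow g_\wedge(r);\ (l\,?\,l:l',\ r',\ r'\cdot y)\,].\end{aligned} \tag{It}$$
Indeed, if $b$ is absent, both sides return $0$. If $b$ is present, let $\alpha$ be the component of the argument at the case where only the first output is present. Let $K$ collect the components where the first output is absent and the second is present. By (1), the two sides are $\alpha\wedge f(K)$ and $\alpha\wedge f(\alpha\wedge K)$.

**Definition 23.** An object of $\mathsf{Br}(L)$ is a branching category with chosen arrows $g_\omega$ that satisfy (W) and the translated axioms of $L$, in which every arrow satisfies (It). Morphisms are morphisms of Freyd categories that preserve the $g_\omega$.

Let $\mathbb B$ be in $\mathsf{Br}(L)$. A *predicate* on $\Gamma$ is an arrow $p\colon\bullet\Gamma\to I$ that satisfies (W) with $n=0$. Let $\mathcal R(\mathbb B)(\Gamma)$ be the set of these. Reindex by $p\mapsto t^?;p$, and interpret each connective $\omega$ by (3) with $g=g_\omega$.

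To see that this is an $L$-doctrine, consider any action $\rho$ of $\mathbb B$ on a presheaf $P$. By Theorem 19(1), $P$ is an $L$-doctrine. By Lemma 15, $\rho(p)=\widehat{\mathrm{ev}_\rho(p)}$ for a unique $\mathrm{ev}_\rho(p)\in P(\Gamma)$. Lemma 16 shows that the arrows just constructed satisfy (W) in every action, so they are predicates by Theorem 14. The maps $\mathrm{ev}_\rho$ commute with reindexing and the connectives, and they are jointly injective. Hence all the required equations hold in $\mathcal R(\mathbb B)$. We obtain a functor $\mathcal R\colon\mathsf{Br}(L)\to\mathsf{Doc}(L)$.

In the other direction, let $P$ be an $L$-doctrine. Extend $L$ to a logic $L[P]$ with a nullary connective $\underline\alpha$ for each $\alpha\in P(\Gamma)$, and with axioms saying that $\alpha\mapsto\underline\alpha$ commutes with reindexing and the connectives of $L$. An $L[P]$-doctrine is then an $L$-doctrine $Q$ with a morphism $P\to Q$. Put
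$$\mathcal L(P)=\mathsf D_{L[P]}.$$
All its arrows act extensionally, so they satisfy (It) by completeness.

**Theorem 24.** *The assignment $\mathcal L$ extends to a left adjoint of $\mathcal R$, and the unit is an isomorphism. Thus $\mathsf{Doc}(L)$ is a coreflective subcategory of $\mathsf{Br}(L)$.*

*Proof.* By Lemma 18, a morphism $\mathcal L(P)\to\mathbb B$ is a choice of predicates $p(\alpha)$ that satisfies the translations of the new axioms. These hold if and only if they hold in every action $\rho$, that is, if and only if every $\mathrm{ev}_\rho\circ p$ is a morphism of doctrines. By joint injectivity, this means that $p\colon P\to\mathcal R(\mathbb B)$ is a morphism. So we have an adjunction with unit $\eta(\alpha)=g_{\underline\alpha}$.

The unit is injective, because $P$ is itself an $L[P]$-doctrine in which $\eta(\alpha)$ acts as $\hat\alpha$.

For surjectivity, let $p$ be a predicate of $\mathcal L(P)$. By Theorem 19(3), its full case is given by a scheme in the single metavariable $K_\emptyset$. By (W) its value does not depend on $K_\emptyset$, so we may substitute $\bot$ and obtain a scheme $\varphi$ without metavariables. For every $h\colon P\to Q$ we have $\varphi^Q=h(\varphi^P)$. So $p$ and $\eta(\varphi^P)$ act equally on every $L[P]$-doctrine, and they are equal by completeness. ∎

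For first-order logic the adjunction need not be an equivalence.

**Example 25.** Take $L=\mathsf{IL}$ with one sort $X$ and no function symbols. Let $A$ be an infinite set and let $P(X^n)$ be the powerset of $A^n$. The extensional transformers of $P$ form an object $\mathbb B$ of $\mathsf{Br}(\mathsf{IL})$ with $\mathcal R(\mathbb B)\cong P$. Each family $\mathcal Q$ of subsets of $A$ gives an extensional operation, the generalised quantifier
$$K\mapsto\{z\mid\{x\mid(z,x)\in K\}\in\mathcal Q\}.$$
So $\mathbb B$ has at least $2^{2^{|A|}}$ arrows, while $\mathcal L(P)$ has only $2^{|A|}$. The counit is therefore not full.

## 8 An Equivalence

With comprehension, a generalised quantifier is determined by a predicate on a power type. The same is true of every arrow.

Suppose that $L$ contains $\mathsf{HOL}$, and let $f\colon V\to W$ be an arrow of some $\mathbb B$ in $\mathsf{Br}(L)$. Let $\Theta$ be the concatenation of the contexts $\Pi W_T$ over all cases $T$ of $W$, with variables $s=(s_T)_T$. By Theorem 19(3), $\mathsf D_L$ has a diagram $m\colon\bullet\Theta W\to I$ whose scheme is $y\in s_T$ at the case $(\mathrm{full},T)$ and $K_\emptyset$ at all other cases. For each nonempty case $S$ of $V$, define
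$$n_S(f)=\iota_{(\mathrm{full},S)};(\bullet\Theta\otimes f);m\ \colon\ \bullet\Theta V_S\to I.$$
This construction is preserved by the morphisms of $\mathsf{Br}(L)$.

**Lemma 26.** *The arrow $n_S(f)$ is a predicate, and in every action $\rho$ of $\mathbb B$,*
$$\rho(f)(K)_S(x)=\exists s.\Big(\bigwedge_T\forall y.(y\in s_T\Leftrightarrow K_T(y))\ \wedge\ \mathrm{ev}_\rho(n_S(f))(s,x)\Big). \tag{4}$$

*Proof.* Put $F=\rho(f)$ and $M=(y\in s_T)_T\in P[\Theta;W]$. By construction, $\rho(n_S(f))$ is the transformer of the element $F(M)_S\in P(\Theta V_S)$. So $n_S(f)$ satisfies (W) in every action, and it is a predicate by Theorem 14.

Let $\chi\in P(\Delta\Theta)$ be the conjunction over $T$ in (4). Then $\chi\wedge K=\chi\wedge M$, so extensionality gives $\chi\wedge F(K)_S=\chi\wedge F(M)_S$. By (CA), $\exists s.\chi=\top$. By naturality, $F(K)_S$ does not depend on $s$. Frobenius reciprocity now gives
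$$F(K)_S=\exists s.(\chi\wedge F(K)_S)=\exists s.(\chi\wedge F(M)_S).\qquad∎$$

**Theorem 27.** *If $L$ contains $\mathsf{HOL}$, the adjunction of Theorem 24 is an equivalence. In particular, the category of triposes over $\mathbb C$ is equivalent to $\mathsf{Br}(\mathsf{HOL})$.*

*Proof.* The counit $\varepsilon\colon\mathcal L\mathcal R(\mathbb B)\to\mathbb B$ is the identity on objects. We show that it is faithful and full. Since the unit is invertible, so is $\mathcal R(\varepsilon)$. In other words, $\varepsilon$ is bijective on predicates.

Suppose $\varepsilon(d)=\varepsilon(d')$. Then $\varepsilon(n_S(d))=\varepsilon(n_S(d'))$, and so $n_S(d)=n_S(d')$, for all nonempty $S$. By (4), applied in $\mathcal L\mathcal R(\mathbb B)$, the arrows $d$ and $d'$ agree in every action. Hence $d=d'$.

Now let $f$ be an arrow of $\mathbb B$. Replace $\mathrm{ev}_\rho(n_S(f))$ by the connective $\underline{n_S(f)}$ on the right of (4). This gives a family of schemes of $L[\mathcal R(\mathbb B)]$, which comes from a diagram $d$ by Theorem 19(3). For any action $\rho$ of $\mathbb B$, the action $\rho\circ\varepsilon$ interprets $\underline p$ as $\mathrm{ev}_\rho(p)$. So (4) gives $\rho(\varepsilon(d))=\rho(f)$, and $\varepsilon(d)=f$ by Theorem 14. ∎

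The equivalence in [6] needs comprehensive diagonals and unique choice, because a cartesian bicategory determines its own category of maps. Here $\mathbb C$ is part of the structure on both sides, and neither condition is needed.

## 9 Conclusion

We have extended Fox's passage from algebraic theories to string diagrams to all equational logics with binders (Theorem 19). This gives an algebraic counterpart of Lawvere's hyperdoctrines (Theorem 24), and an exact one for triposes (Theorem 27). The structure required is a runtime wire, optional values, and three laws that need only be checked on generators. Within the resulting calculus of operations, the cartesian bicategory of relations is a maximal part on which interchange holds (Proposition 7).

We have kept the base category fixed, and have interpreted only diagrams with one runtime wire. The axioms for the connectives come from a uniform translation, and we have not tried to minimise them. It would be interesting to orient them so that cut elimination becomes graph rewriting.

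## References

1. J. R. Allen, K. Kennedy, C. Porterfield and J. Warren. Conversion of control dependence to data dependence. *POPL*, 1983.
2. R.-J. Back and J. von Wright. *Refinement Calculus: A Systematic Introduction*. Springer, 1998.
3. S. L. Bloom and R. Tindell. Varieties of "if-then-else". *SIAM J. Comput.* 12(4), 1983.
4. F. Bonchi, A. Di Giorgio, N. Haydon and P. Sobociński. The calculus of neo-Peircean relations. *Log. Methods Comput. Sci.* 22(2), 2026. arXiv:2505.05306.
5. F. Bonchi, A. Di Giorgio and D. Trotta. When Lawvere meets Peirce: an equational presentation of boolean hyperdoctrines. *MFCS*, 2024. arXiv:2404.18795.
6. F. Bonchi, A. Santamaria, J. Seeber and P. Sobociński. On doctrines and cartesian bicategories. *CALCO*, 2021. arXiv:2106.08142.
7. F. Bonchi, P. Sobociński and F. Zanasi. Deconstructing Lawvere with distributive laws. *J. Log. Algebr. Methods Program.* 95, 2018.
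8. A. Carboni and R. F. C. Walters. Cartesian bicategories I. *J. Pure Appl. Algebra* 49, 1987.
9. P. Donato. The flower calculus. *FSCD*, 2024.
10. M. Fiore and S. Staton. Substitution, jumps, and algebraic effects. *CSL-LICS*, 2014.
11. T. Fox. Coalgebras and cartesian categories. *Comm. Algebra* 4(7), 1976.
12. P. Freyd and A. Scedrov. *Categories, Allegories*. North-Holland, 1990.
13. N. Haydon and P. Sobociński. Compositional diagrammatic first-order logic. *Diagrams*, 2020.
14. C. Heunen, R. Kaarsgaard and L. Lemonnier. One rig to control them all. arXiv:2510.05032.
15. A. Jeffrey. Premonoidal categories and a graphical view of programs. Preprint, 1997.
16. F. W. Lawvere. Adjointness in foundations. *Dialectica* 23, 1969.
17. P. B. Levy, J. Power and H. Thielecke. Modelling environments in call-by-value programming languages. *Inform. and Comput.* 185, 2003.
18. A. M. Pitts. Tripos theory in retrospect. *Math. Structures Comput. Sci.* 12, 2002.
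19. G. Plotkin and J. Power. Algebraic operations and generic effects. *Appl. Categ. Structures* 11, 2003.
20. D. D. Roberts. *The Existential Graphs of Charles S. Peirce*. Mouton, 1973.
21. M. Román and P. Sobociński. String diagrams for premonoidal categories. *Log. Methods Comput. Sci.* 21(2), 2025.
22. I. Sain. On the search for a finitizable algebraization of first order logic. *Log. J. IGPL* 8(4), 2000.
23. S. Staton. An algebraic presentation of predicate logic. *FoSSaCS*, LNCS 7794, 2013.
24. S. Staton. Freyd categories are enriched Lawvere theories. *Electron. Notes Theor. Comput. Sci.* 303, 2014.

## A Appendix to § 4

**Proof of Lemma 9.** We use the following equations, at all sorts for which they make sense. Laws for conditionals of this kind are classical [3].

- **(P1)** $(0\,?\,x:y)=y$, $\quad(c\,?\,x:x)=x$, $\quad x\cdot x=x$, and $\ c\,?\,(c\,?\,x:y):(c\,?\,x':y')=c\,?\,x:y'$.
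- **(P2)** $c\,?\,h(\vec x):h(\vec y)=h(c\,?\,\vec x:\vec y)$ for every operation symbol $h$, including the conditionals.
- **(P3)** $(|c|\,?\,x:y)=(c\,?\,x:y)$, and $\ b\cdot b'=b'\cdot b$ for tokens $b,b'$.
- **(P4)** $\tilde f(c_0,\dots,c_k)\,?\,x:y\ =\ c_0\,?\,(\cdots(c_k\,?\,x:y)\cdots):y$ for every function symbol $f$.
- **(P5)** $b\cdot x_1\cdots x_k\cdot\tilde s=b\cdot x_1\cdots x_k\cdot\tilde t$ for every equation $s=t$ of $E$ in context $x_1,\dots,x_k$.

In (P5), guards associate to the right, and $\tilde t$ is obtained from $t$ by replacing each $f(\dots)$ with $\tilde f(b,\dots)$. All these equations hold in $\mathbb C^?$, so there is a functor from their Lawvere theory to $\mathbb C^?$.

The functor is full. Let $u$ be an arrow with one output wire. Nested conditionals distinguish the cases $S$ of its input. If $uS=\emptyset$, return $0$. Otherwise $S$ contains some position $i$. Put $b=|x_i|$, and return $b$ if the output is a token and $\widetilde{u_S}$ if it is not.

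For faithfulness, Birkhoff's theorem lets us check equations in a nontrivial subdirectly irreducible algebra $A$. Fix an element $c$ of any sort and write $d(x,y)=(c\,?\,x:y)$. Define
$$x\sim y\iff d(x,y)=y,\qquad x\approx y\iff d(x,y)=x.$$
By (P1) these are equivalence relations with $x\sim d(x,y)\approx y$. By (P2) they are congruences. Their intersection is equality, so one of them is equality. Hence either $d(x,y)=x$ for all $x,y$, and we call $c$ present, or $d(x,y)=y$ for all $x,y$, and we call $c$ absent.

The element $0$ is absent, and an absent $c$ satisfies $c=c\cdot c=0$. So the present elements are exactly the nonzero ones. Since $A$ is nontrivial, (P3) shows that there is exactly one present token. By (P4), $\tilde f(\vec c)$ is present exactly when all its arguments are. The present elements of the original sorts therefore form a $\Sigma$-algebra, possibly with empty carriers, and it satisfies $E$ by (P5).

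Thus $A$ is a model of $(\Sigma,E)$ with a token and absent values adjoined, and its operations have their intended meaning. The value of a term in $A$ is then determined by its image in $\mathbb C^?$. ∎

## B Appendix to § 5

**The action in Theorem 14.** Consider the bijection of Lemma 13 for the bus $\bullet\Delta V$. Precomposing $k$ with $(w,x)\mapsto(a\cdot w,a\cdot x)$ keeps its components at the cases $(\mathrm{full},S)$. By (B1), it replaces all other components by $0$. The arrows fixed by this precomposition therefore correspond to $\prod_SP_Z(\Delta V_S)=P_Z[\Delta;V]$.

Since $\mathrm{all}(a\cdot w)=a$, such an arrow satisfies $k(w,x)=k(a\cdot w,x)=k(w,a\cdot x)$. It follows that $\rho_Z(f)(k)$ is again such an arrow. We check the remaining conditions.

*Naturality.* Reindexing along $t\colon\Delta'\to\Delta$ sends $k$ to $k(t^?w,x)$, where now $w\colon\bullet\Delta'$. Since $\mathrm{all}(t^?w)=\mathrm{all}(w)$, reindexing before or after applying $\rho_Z(f)$ gives the same arrow,
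$$[\,y\leftarrow f(\mathrm{all}(w)\cdot x);\ k(t^?w,y)\,].$$

*The empty case.* By (B1), $\rho_Z(f)(k)(w,0)=k(w,0)$. So $\rho_Z(f)$ is a transformer.

*Pure arrows.* For pure $u$ we have $u(a\cdot x)=a\cdot u(x)$, so $\rho_Z(u)(k)=k(w,u(x))$. Its component at $S$ is $k_{uS}[u_S]$, because
$$\iota_{(\mathrm{full},S)};(\bullet\Delta\otimes u)=(\Delta\times u_S)^?;\iota_{(\mathrm{full},uS)}.$$

*Composition.* By (B4),
$$\rho_Z(f)(\rho_Z(g)(k))=[\,y\leftarrow f(a\cdot x);\ z\leftarrow g(a\cdot y);\ k(w,z)\,]=\rho_Z(f;g)(k).$$

*Whiskering.* Let $S$ be a case of $U$ and put $\iota=\iota_{(\mathrm{full},S)}\colon\bullet\Delta U_S\to\bullet\Delta U$. The factor of $k\in P_Z[\Delta;UW]$ at $S$ is $k^S(w',y)=k(\iota w',y)$. If $\iota w'=(w,u)$, then $\mathrm{all}(w)=\mathrm{all}(w')$ and $\mathrm{all}(w)\cdot u=u$. Hence
$$(\rho_Z(U\otimes f)(k))^S=[\,y\leftarrow f(\mathrm{all}(w')\cdot x);\ k(\iota w',y)\,]=\rho_Z(f)(k^S).\qquad∎$$

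## C Appendix to § 6

**Proof of Lemma 18.** Fox's theorem [11, 7] presents a Lawvere theory, as a symmetric monoidal category, by its operations and equations together with cocommutative comonoids that the operations preserve. With Lemma 9, item 1 of Definition 17 therefore gives a strict symmetric monoidal functor from $\mathbb C^?$ to the category presented by $\mathsf{SMT}(L)$. Tensoring with $\mathsf R$ makes $\mathsf D_L$ a Freyd category over $\mathbb C^?$.

No generator changes the number of runtime wires. Slice a diagram $\mathsf RV\to\mathsf RW$ into layers with one generator each. Exactly one runtime wire crosses each cut, and symmetries move it to the front. So the $g_\omega$ generate $\mathsf D_L$, and a morphism out of $\mathsf D_L$ is determined by their images.

Now let $\mathbb B$ be a Freyd category with arrows $g_\omega$ that satisfy items 2 and 3. Form a category whose objects are pairs $(n,V)$, with $n\in\mathbb N$ and $V$ a bus. The hom-set from $(n,V)$ to $(n,W)$ is $\mathbb C^?(V,W)$ for $n=0$, $\mathbb B(V,W)$ for $n=1$, and a singleton for $n\ge2$. There are no arrows between different values of $n$.

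Put $(n,V)\otimes(n',V')=(n+n',VV')$. Whenever two arrows are tensored, either one of them is pure or the resulting hom-set is a singleton. So interchange holds, and this is a strict symmetric monoidal category. Interpret $\mathsf R$ as $(1,I)$ and each other colour $X$ as $(0,X)$. This gives a model of $\mathsf{SMT}(L)$, whose restriction to diagrams with one runtime wire is the required morphism $\mathsf D_L\to\mathbb B$. ∎
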